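\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def \P {\mathbb{P}}
\def \C {\mathbb{C}}
\def \Q {\mathbb{Q}}
\def \Z {\mathbb{Z}}
\def \OO {\mathcal{O}}
\def \DD {\mathcal{D}}
\def \JJ {\mathcal{J}}
\def \lct {\mathrm{lct}}
\def \mult {\mathrm{mult}}
\def \SL {\mathrm{SL}}
\def \SU {\mathrm{SU}}
\def \PSL {\mathrm{PSL}}
\def \Aut {\mathrm{Aut}}
\def \Pic {\mathrm{Pic}}
\def \ge {\geqslant}
\def \le {\leqslant}

\title{Invariant thresholds of del Pezzo threefolds: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

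\begin{document}

\begin{abstract}
We give short proofs of the theorems of Cheltsov and Shramov that the
invariant log canonical threshold is $5/6$ for the quintic del Pezzo
threefold, and is at least $1$ for the Fermat sextic in
$\P(1,1,1,2,3)$. The first comes down to the inequality $e^a\ge 1+a$,
and the second to one identity between three dimensions. We also
simplify their computation of the global log canonical threshold of
the Mukai--Umemura threefold.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

Let $X$ be a smooth complex Fano variety, and let $\DD$ be a non-empty
linear system on $X$ spanned by sections $f_0,\ldots,f_r$. Its log
canonical threshold is
$$
\lct(X,\DD)=\sup\Big\{c>0\ \Big|\
\big(|f_0|^2+\ldots+|f_r|^2\big)^{-c}\ \text{is locally integrable}\Big\}.
$$
This is also the supremum of those $c$ for which the pair $(X,c\DD)$
is log canonical (see \cite[\S9.3]{La04}). We regard an effective
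divisor as a linear system with one member.

\begin{definition}
For a subgroup $G\subset\Aut(X)$, put
$$
\lct(X,G)=\inf\Big\{n\cdot\lct(X,\DD)\ \Big|\ n\ge 1,\
\DD\subset|-nK_X|\ \text{is a $G$-invariant linear system}\Big\}.
$$
For the trivial group we write $\lct(X)$; in this case it is enough to
consider single divisors.
\end{definition}

For compact $G$ this number is Tian's $\alpha$-invariant
\cite[Appendix~A]{ChSh08}. Its main use is the following criterion.

\begin{theorem}[{\cite{Ti87}, \cite{Na90}}]
\label{theorem:KE}
If $G$ is compact and $\lct(X,G)>\dim(X)/(\dim(X)+1)$, then $X$
carries a K\"ahler--Einstein metric.
\end{theorem}

\begin{example}
\label{example:Donaldson}
Donaldson \cite{Do07} showed that $\lct(X,\mathrm{SO}_3(\mathbb{R}))=5/6$
for the Mukai--Umemura threefold $X$, which is therefore
K\"ahler--Einstein.
\end{example}

Cheltsov and Shramov \cite{ChSh09} applied the criterion to two del
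Pezzo threefolds. The purpose of this paper is to simplify the proofs
of their two main theorems.

\begin{theorem}[{\cite{ChSh09}}]
\label{theorem:V5}
Let $V_5$ be a smooth three-dimensional linear section of
$\mathrm{Gr}(2,5)\subset\P^9$. For every maximal compact subgroup
$G\subset\Aut(V_5)$, one has
$$
\lct(V_5,G)=\lct\big(V_5,\Aut(V_5)\big)=5/6.
$$
\end{theorem}

\begin{theorem}[{\cite{ChSh09}}]
\label{theorem:V1}
The threefold
$$
V_1=\big\{w^2=t^3+x^6+y^6+z^6\big\}\subset\P(1,1,1,2,3)
$$
satisfies $\lct(V_1,\Aut(V_1))\ge 1$.
\end{theorem}

By Theorem~\ref{theorem:KE}, both threefolds are K\"ahler--Einstein.
Today the existence of these metrics can also be approached through
K-stability (see \cite[\S3.4]{Calabi} and \cite{Ro22}), but it does
not imply the bounds on the thresholds.

The proof of Theorem~\ref{theorem:V1} in \cite{ChSh09} excludes the
components of a multiplier subscheme one dimension at a time. It uses
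Nadel's result on trees of rational curves, restriction to a del Pezzo
surface, a blow-up, and the global and relative connectedness theorems.
We replace these steps by the identity~\eqref{equation:difference},
which handles curves and points together. The idea of comparing Nadel
vanishing with dimensions of representations is not new: it goes back
to \cite{Na90}, and was used on projective spaces in \cite{ChSh11}
and~\cite{ChSh14}.

The proof of Theorem~\ref{theorem:V5} in \cite{ChSh09} splits a linear
system into fixed and mobile parts, and bounds the multiplicity of the
mobile part along the closed orbit by a local estimate for tangent
curves. We show instead that the sections of any invariant linear
system satisfy
$$
|f_0|^2+\ldots+|f_r|^2\ge\mathrm{const}\cdot|s|^{2n},
$$
where $s$ is the invariant anticanonical section and the constant is
positive. The idea that the minimum is attained at a symmetric point is
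Donaldson's \cite{Do07}. He applied it to K\"ahler potentials on the
Mukai--Umemura threefold, using convexity on hyperbolic space and a
Green's function estimate. For linear systems only linear algebra is
needed, namely an easy case of the Kempf--Ness theorem \cite{KeNe79},
which we prove directly.

The remaining result of \cite{ChSh09} is that $\lct(X)=1/2$ for the
Mukai--Umemura threefold~$X$. We keep the use of lines and
connectedness from the original proof, but remove the double projection
and Furushima's explicit equation of a singular hyperplane section.

Section~\ref{section:preliminaries} lists the general facts that we
use. Theorems~\ref{theorem:V1} and~\ref{theorem:V5} are proved in
Sections~\ref{section:V1} and~\ref{section:V5}, and
Section~\ref{section:MU} deals with the Mukai--Umemura threefold. No
statement proved in \cite{ChSh09} or \cite{Do07} is assumed.

\section{Preliminaries}
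\label{section:preliminaries}

Let $X$ be a smooth Fano variety, let $\DD\subset|-nK_X|$ be a linear
system, and let $\lambda\ge 0$ be rational. Denote by $\JJ$ the
multiplier ideal of the pair $(X,\frac{\lambda}{n}\DD)$, and by $Z$ the
subscheme that it defines (see \cite[\S9.2]{La04}). The support of $Z$
is the locus where the pair is not Kawamata log terminal (klt). In
particular, $Z$ contains a prime divisor $F$ if and only if
$\frac{\lambda}{n}\mult_F(\DD)\ge 1$. An automorphism that preserves
$\DD$ also preserves $Z$.

We need the following case of Nadel's vanishing theorem. For
$\lambda=0$ it is a case of Kodaira vanishing.

\begin{theorem}[{\cite[Theorem~9.4.8, Corollary~9.4.15]{La04}}]
\label{theorem:Nadel}
If $\lambda<1$, then $H^i(X,\JJ\otimes\OO_X(L))=0$ for all $i>0$ and
all nef divisors $L$. In particular, $H^0(\OO_X)\to H^0(\OO_Z)$ is
surjective, so that $Z$ is connected.
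\end{theorem}

We also need three standard local facts on smooth varieties. The last
two are used only in Section~\ref{section:MU}.
\begin{itemize}
\item[(a)] A divisor with equation $z_1^2=z_2^3$ in local coordinates
has log canonical threshold $5/6$ (see \cite[Example~9.2.15]{La04}).
\item[(b)] If $B$ is an effective $\Q$-divisor with $\mult_P(B)<1$,
then $(X,B)$ is klt at $P$ (see \cite[Proposition~9.5.13]{La04}).
\item[(c)] If a divisor has a local equation that is homogeneous of
degree $m>0$ in coordinates of positive weights $w_i$, then its log
canonical threshold is at most $\frac{1}{m}\sum w_i$ (see
\cite[Proposition~8.13]{Ko97}).
\end{itemize}

\section{Veronese double cone}
\label{section:V1}

Let $V\subset\P(1,1,1,2,3)$ be any smooth sextic, with coordinates
$x,y,z,t,w$, and let $H$ be the class of $\OO_V(1)$. Then
$\Pic(V)=\Z[H]$ and $-K_V\sim 2H$ (see \cite{IsPr99}). The spaces
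$H^0(\OO_V(H))$ and $H^0(\OO_V(2H))$ have the bases
\begin{equation}
\label{equation:bases}
x,\ y,\ z\qquad\text{and}\qquad x^2,\ y^2,\ z^2,\ xy,\ yz,\ zx,\ t.
\end{equation}
We deduce Theorem~\ref{theorem:V1} from a more general statement.

\begin{theorem}
\label{theorem:pencil}
Let $G\subset\Aut(V)$ be a subgroup that preserves no member of $|H|$,
no pencil in $|H|$, and no pencil in $|2H|$. Then $\lct(V,G)\ge 1$.
\end{theorem}

\begin{proof}
Otherwise there are a $G$-invariant linear system $\DD\subset|2nH|$ and
a positive rational number $\lambda<1$ for which the subscheme $Z$ of
Section~\ref{section:preliminaries} is not empty.

Suppose that $Z$ contains surfaces, and let $F\sim aH$ be their sum.
Every member of $\DD$ is at least $\frac{n}{\lambda}F$, so that
$a\le 2\lambda<2$. Then $F$ is an invariant member of $|H|$, which is
excluded. Hence $\dim(Z)\le 1$, and $\chi(\OO_Z(kH))$ is a polynomial
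in $k$ of degree at most~$1$.

Put $j_k=h^0(\JJ\otimes\OO_V(kH))$. For $k\ge 0$,
Theorem~\ref{theorem:Nadel} gives
$$
j_k=h^0\big(\OO_V(kH)\big)-\chi\big(\OO_Z(kH)\big).
$$
The second difference of the last term vanishes, and therefore
\begin{equation}
\label{equation:difference}
j_0-2j_1+j_2=1-2\cdot 3+7=2.
\end{equation}
We have $j_0=0$ because $Z\ne\varnothing$. The sections that vanish on
$Z$ define invariant linear systems, so the assumptions give
$j_1\in\{0,3\}$ and $j_2\ne 2$. By~\eqref{equation:difference}, this
leaves only $j_1=3$ and $j_2=8$. But $j_2\le h^0(\OO_V(2H))=7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:V1}]
The equation of $V_1$ is unchanged if $x,y,z$ are multiplied
independently by sixth roots of unity, or are permuted cyclically. In
each of the bases~\eqref{equation:bases}, the monomials have pairwise
distinct characters under the first group. So an invariant subspace is
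spanned by monomials, and these form a union of cyclic orbits. In degree
$1$ there is a single orbit. In degree $2$ the orbits have lengths $3$,
$3$ and $1$, so no invariant subspace has dimension~$2$. Thus
Theorem~\ref{theorem:pencil} applies.
\end{proof}

\begin{remark}
In \cite[\S3]{ChSh09} the bound $\lct(V,G)\ge 1$ is proved whenever the
(necessarily finite) group $G$ preserves no conic, smooth or not, in
the plane with coordinates $x,y,z$. Theorem~\ref{theorem:pencil} covers
this case too. Indeed, such a group preserves no line, hence no point
(by complete reducibility) and no pair of points. This gives the
assumptions on $|H|$.

The conics form an invariant hyperplane in $|2H|$. An invariant pencil
cannot meet this hyperplane in a single member, so it consists of
conics. It has no fixed line, so its base scheme has length $4$. The
support of this scheme cannot consist of one or two points. Nor can it
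consist of three, since the non-reduced one would be fixed. So there
are four base points, no three of them collinear, and we may take them
to be $(1:\pm1:\pm1)$. Then $G$ acts by signed permutations of the
coordinates and preserves the conic $x^2+y^2+z^2=0$, a contradiction.
\end{remark}

\section{Quintic del Pezzo threefold}
\label{section:V5}

Let $R_d$ be the space of binary forms of degree $d\ge 3$ in $x$ and
$y$, with the usual action of $\SL_2(\C)$. Consider the surface
$$
\Delta_d=\big\{[\ell^{d-1}m]\ \big|\ \ell,m\ \text{are non-zero linear forms}\big\}\subset\P(R_d).
$$
It is the bijective image of $\P^1\times\P^1$ under a map of bidegree
$(d-1,1)$, so it has degree $2(d-1)$.

We use the classical model of $V_5$ due to Mukai and Umemura (see
\cite{MuUm83}, \cite[\S5]{KPS18}). The threefold $V_5$ is the closure
in $\P(R_6)$ of the orbit $U$ of the point
$$
P_0=\big[xy(x^4-y^4)\big],
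$$
and $V_5\setminus U=\Delta_6$. One has $\Aut(V_5)=\PSL_2(\C)$. The
hyperplane class $H$ generates $\Pic(V_5)$, with $H^3=5$ and
$-K_{V_5}\sim 2H$. Since $\Delta_6$ has degree $10$, it is the divisor
of a section $s$ of $-K_{V_5}$. This section is invariant, because
$\SL_2(\C)$ has no non-trivial characters.

The following computation is classical (cf. \cite[\S3]{Do07}).

\begin{lemma}
\label{lemma:cusp}
If $\Delta_d$ is a subvariety of a smooth threefold $Y$, then
$\lct(Y,\Delta_d)=5/6$.
\end{lemma}

\begin{proof}
It is enough to describe $\Delta_d$ in the chart of monic polynomials
$x^d+a_1x^{d-1}+\ldots+a_d$ (we put $y=1$), since the translates of
this chart cover $\P(R_d)$. Such a polynomial can be written uniquely
as $h(x+u)$ with $h=x^d+b_2x^{d-2}+\ldots+b_d$, and $u,b_2,\ldots,b_d$
are coordinates on the chart. The polynomial lies in $\Delta_d$ if and
only if, for some $\tau\in\C$,
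$$
h=(x-\tau)^{d-1}\big(x+(d-1)\tau\big),\qquad\text{that is,}\qquad
b_k=(-1)^{k-1}(k-1)\binom{d}{k}\tau^k.
$$
Every $\tau^k$ with $k\ge 2$ is a monomial in $\tau^2$ and $\tau^3$.
So $(u,b_2,b_3)$ maps this part of $\Delta_d$ isomorphically onto a
surface $b_3^2=cb_2^3$ in $\C^3$, with $c\ne 0$. At a singular point
the tangent space of $\Delta_d$ is three-dimensional, and hence equals
that of $Y$. Thus any extensions of $u,b_2,b_3$ to $Y$ are local
coordinates there, and (a) applies.
\end{proof}

The point $P_0$ is fixed by the quaternion group $\Gamma\subset\SU_2$
generated by $(x,y)\mapsto(ix,-iy)$ and $(x,y)\mapsto(y,-x)$. This
group acts irreducibly on $\C^2$.

\begin{lemma}[{cf. \cite{KeNe79}}]
\label{lemma:norm}
Let $W$ be a finite-dimensional algebraic representation of $\SL_2(\C)$
with an $\SU_2$-invariant Hermitian product. If $v\in W$ is fixed by
$\Gamma$, then $\|gv\|\ge\|v\|$ for all $g\in\SL_2(\C)$.
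\end{lemma}

\begin{proof}
Write $g=ke^A$, where $k\in\SU_2$ and $A$ is a traceless Hermitian
matrix. The matrix $\sum_{\gamma\in\Gamma}\gamma^{-1}A\gamma$ is
traceless, and is scalar by Schur's lemma, so it is zero. As $\Gamma$
fixes $v$, we get $\langle Av,v\rangle=0$. The action of $A$ on $W$ is
self-adjoint, so $v$ is a sum of orthogonal eigenvectors $v_j$ with
real eigenvalues $\alpha_j$. Then
$$
\|gv\|^2=\sum e^{2\alpha_j}\|v_j\|^2\ge\sum(1+2\alpha_j)\|v_j\|^2
=\|v\|^2+2\langle Av,v\rangle=\|v\|^2.
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:V5}]
The group $G$ is Zariski dense in $\PSL_2(\C)$, so the two groups have
the same invariant linear systems. The invariant divisor $\Delta_6$
gives $\lct(V_5,G)\le 5/6$ by Lemma~\ref{lemma:cusp}.

Let $\DD\subset|-nK_{V_5}|$ be an invariant linear system, and let $M$
be its space of sections. The map
$$
\Phi\colon U\longrightarrow M^{*},\qquad \Phi(P)(f)=\frac{f}{s^n}(P),
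$$
is $\SL_2(\C)$-equivariant and is not identically zero. Hence
$v=\Phi(P_0)$ is a non-zero vector fixed by $\Gamma$, and $\Phi(U)$ is
its orbit. Choose an $\SU_2$-invariant Hermitian product on $M^*$, and
let $f_0,\ldots,f_r\in M$ be dual to an orthonormal basis. By
Lemma~\ref{lemma:norm}, we have $\|\Phi\|\ge\|v\|$, that is,
$$
|f_0|^2+\ldots+|f_r|^2\ge\|v\|^2\,|s|^{2n}.
$$
This holds on $U$, and by continuity on all of $V_5$. Therefore
$n\cdot\lct(V_5,\DD)\ge\lct(V_5,\Delta_6)=5/6$.
\end{proof}

\section{The Mukai--Umemura threefold}
\label{section:MU}

By \cite{MuUm83} (see also \cite[\S5.2]{IsPr99}), the Mukai--Umemura
threefold is a smooth, anticanonically embedded, $\SL_2(\C)$-invariant
subvariety $X\subset\P(R_{12}\oplus\C)$ of degree $22$ with
$\Pic(X)=\Z[-K_X]$. It contains $\Delta=\Delta_{12}$, and
$U=X\setminus\Delta$ is a single orbit whose stabilizers are binary
icosahedral groups. Comparing degrees, we get $\Delta\sim-K_X$.

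\begin{proposition}[{\cite{ChSh09}}]
\label{proposition:MU}
One has $\lct(X)=1/2$.
\end{proposition}

\begin{proof}
By the proof of Lemma~\ref{lemma:cusp}, the functions $u,b_2,b_3$ are
local coordinates on $X$ centered at $[x^{12}]$. The diagonal torus
fixes this point, and acts on $u,b_2,b_3,a_{12}$ with weights
proportional to $1,2,3,12$. So $a_{12}|_X$ is weighted homogeneous of
degree $12$ in these coordinates. It is a local equation of a
hyperplane section, and (c) gives
$$
\lct(X)\le\frac{1+2+3}{12}=\frac12.
$$
(For related bounds obtained from explicit equations, see
\cite{DKK15}.)

Assume now that $(X,\lambda D)$ is not log canonical, where
$D\sim_{\Q}-K_X$ is effective and $\lambda<1/2$ is a positive rational
number. Since $-K_X$ generates $\Pic(X)$, every effective $\Q$-divisor
in this class has coefficients at most $1$. The pair $(X,\lambda\Delta)$
is log canonical by Lemma~\ref{lemma:cusp}, so $D\ne\Delta$. Write
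$D=a\Delta+(1-a)D'$, where $0\le a<1$ and $D'\sim_{\Q}-K_X$ is an
effective $\Q$-divisor whose support does not contain $\Delta$. Log
canonicity is a convex condition, so $(X,\lambda D')$ is not log
canonical, and we replace $D$ by $D'$.

The closed set
$$
\Sigma=\big\{P\in X\ \big|\ \mult_P(D)>1\big\}
$$
has dimension at most $1$. We claim that $\Sigma\cap g\Sigma=\varnothing$
for a general $g\in\SL_2(\C)$. Points of $U$ have finite stabilizers,
so the elements $g$ that send a point of $\Sigma\cap U$ into $\Sigma$
form a set of dimension at most $2$. This proves the claim on $U$. The
surface $\Delta$ is the disjoint union of the lines
$L_\ell=\{[\ell^{11}m]\}$, indexed by $[\ell]\in\P^1$. Only finitely
many of them lie in the support of $D$, and the others miss $\Sigma$
because $D\cdot L_\ell=1$. A general $g$ moves a finite subset of
$\P^1$ off itself, which proves the claim on $\Delta$.

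Put $B=\lambda(D+gD)$. Outside $\Sigma\cup g\Sigma$ it has multiplicity
at most $2\lambda<1$, so $(X,B)$ is klt there by (b). Let $P$ be a
point at which $(X,\lambda D)$ is not log canonical. Then $P\in\Sigma$
by (b), and $(X,B)$ is klt neither at $P$ nor at $gP\in g\Sigma$. So
the non-klt locus of $(X,B)$ is disconnected. As
$B\sim_{\Q}-2\lambda K_X$ and $2\lambda<1$, this contradicts
Theorem~\ref{theorem:Nadel}.
\end{proof}

\begin{remark}
The binary icosahedral group contains a conjugate of $\Gamma$, so
$\Gamma$ fixes a point of~$U$. Hence the proof of
Theorem~\ref{theorem:V5} applies verbatim to $X$, and recovers
Donaldson's result from Example~\ref{example:Donaldson}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Calabi}
C.\,Araujo, A.-M.\,Castravet, I.\,Cheltsov, K.\,Fujita, A.-S.\,Kaloghiros,
J.\,Martinez-Garcia, C.\,Shramov, H.\,S\"u\ss, N.\,Viswanathan,
\emph{The Calabi problem for Fano threefolds}\\
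L.M.S. Lecture Note Series \textbf{485}, Cambridge University Press, 2023

\bibitem{ChSh08}
I.\,Cheltsov, C.\,Shramov, \emph{Log canonical thresholds of smooth Fano threefolds},
with an appendix by J.-P.\,Demailly\\
Russian Mathematical Surveys \textbf{63} (2008), 859--958

\bibitem{ChSh09}
I.\,Cheltsov, C.\,Shramov, \emph{Extremal metrics on del Pezzo threefolds}\\
Proceedings of the Steklov Institute of Mathematics \textbf{264} (2009), 30--44; arXiv:0810.1924

\bibitem{ChSh11}
I.\,Cheltsov, C.\,Shramov, \emph{On exceptional quotient singularities}\\
Geometry and Topology \textbf{15} (2011), 1843--1882

\bibitem{ChSh14}
I.\,Cheltsov, C.\,Shramov, \emph{Weakly-exceptional singularities in higher dimensions}\\
Journal f\"ur die Reine und Angewandte Mathematik \textbf{689} (2014), 201--241

\bibitem{DKK15}
S.\,Dinew, G.\,Kapustka, M.\,Kapustka, \emph{Remarks on Mukai threefolds admitting $\C^*$ action}\\
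arXiv:1506.03286 (2015)

\bibitem{Do07}
S.\,Donaldson, \emph{A note on the $\alpha$-invariant of the Mukai--Umemura $3$-fold}\\
arXiv:0711.4357 (2007)

\bibitem{IsPr99}
V.\,Iskovskikh, Yu.\,Prokhorov, \emph{Fano varieties}\\
Encyclopaedia of Mathematical Sciences \textbf{47}, Springer, Berlin, 1999

\bibitem{KeNe79}
G.\,Kempf, L.\,Ness, \emph{The length of vectors in representation spaces}\\
Lecture Notes in Mathematics \textbf{732} (1979), 233--243

\bibitem{Ko97}
J.\,Koll\'ar, \emph{Singularities of pairs}\\
Proceedings of Symposia in Pure Mathematics \textbf{62} (1997), 221--287

\bibitem{KPS18}
A.\,Kuznetsov, Yu.\,Prokhorov, C.\,Shramov,
\emph{Hilbert schemes of lines and conics and automorphism groups of Fano threefolds}\\
Japanese Journal of Mathematics \textbf{13} (2018), 109--185

\bibitem{La04}
R.\,Lazarsfeld, \emph{Positivity in algebraic geometry} II\\
Springer, Berlin, 2004

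\bibitem{MuUm83}
S.\,Mukai, H.\,Umemura, \emph{Minimal rational threefolds}\\
Lecture Notes in Mathematics \textbf{1016} (1983), 490--518

\bibitem{Na90}
A.\,Nadel, \emph{Multiplier ideal sheaves and K\"ahler--Einstein metrics of positive scalar curvature}\\
Annals of Mathematics \textbf{132} (1990), 549--596

\bibitem{Ro22}
J.\,Rogers, \emph{K-polystability of smooth Fano $\SL_2$-threefolds}\\
arXiv:2201.04097 (2022)

\bibitem{Ti87}
G.\,Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $c_1(M)>0$}\\
Inventiones Mathematicae \textbf{89} (1987), 225--246

\end{thebibliography}

\end{document}
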